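\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\mathop{\mathrm{tr}}}
\newcommand{\Rc}{\check R}

\begin{document}

\begin{center}
{\Large\sc Hermitian Anderson impurities\\[2pt] in the open $t$-$J$ chain}\\[1em]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
We determine all Hermitian integrable boundary impurities of the
supersymmetric $t$--$J$ chain whose completely filled state is
non-degenerate.  The number of orbitals is arbitrary, and no ansatz is
made for the reflection matrix.  The impurities are labelled by a
boundary field and a rational reflection phase, subject to three
explicit conditions on its poles.  A determinant formula gives all
parameters for which the projecting method applies to a multi-orbital
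impurity.
\end{quote}

\section{Introduction}

A quantum dot at the end of a correlated wire is one of the few
interacting impurity problems with exactly solvable lattice versions.
These come from solutions of the reflection equation (RE)
\cite{cher,skly}.  For the supersymmetric $t$--$J$ model the $c$-number
solutions describe static potentials and fields \cite{gonz,essl}, while
operator-valued ones describe dynamical impurities such as Kondo spins
\cite{wang,zhou}.  Bed\"urftig and Frahm \cite{bf} dressed the static
solutions with the four-state vertex of Ref.~\cite{bef}.  They obtained
two three-parameter families of Anderson impurities with one orbital,
their Bethe equations, and further models by the projecting method of
Frahm and Slavnov \cite{frsl}.

The algebra behind these constructions is now well understood.  Its
finite-dimensional irreducible representations were classified by Molev
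and Ragoucy \cite{mora} for $gl(n)$, and by Lu \cite{lu} for a class of
superalgebras that includes $gl(2|1)$.  The nested Bethe Ansatz is
available for general highest weights \cite{bera}.  These results hold
over the complex numbers and do not tell which representations give a
Hermitian Hamiltonian.  Dressing with a real shift of the spectral
parameter is sufficient for this, but not necessary.  Imaginary shifts
are needed for projections and bound states \cite{bf,frpa}, and for a
single $SU(N)$ spin they keep the reflection matrix unitary \cite{katt}.
To our knowledge no criterion was known for impurities with several
orbitals.

Here we solve this problem for all impurities with a non-degenerate
filled state, the reference state of the Bethe Ansatz in \cite{bf}.
Section 2 describes such an impurity by two reflection phases.  In
Section 3 we compute the Gram determinant for $k$ orbitals, which locates
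all possible projections.  Section 4 contains the main result, a necessary
and sufficient condition for Hermiticity.  We borrow three ideas:
fixing a Gram determinant by its degree and its zeros \cite{kac}, the
boundary bootstrap \cite{ghza}, and the deformation arguments used for
unitary duals of Hecke algebras \cite{barb,ciub}.

\section{Algebraic Construction}

Let $V$ be spanned by the states $\up,\dn,0$ of a lattice site.  We count
the hole as odd, so the graded permutation is
$P|ij\rangle=s_{ij}|ji\rangle$ with $s_{00}=-1$ and $s_{ij}=1$ otherwise.
Put $\Rc(u)=1+uP$, where $u=\ii\lambda$ in the notation of \cite{bf}.  For
an impurity with finite-dimensional state space $W$ the RE reads
\begin{equation}
 \Rc(u-v)K(u)\Rc(u+v)K(v)=K(v)\Rc(u+v)K(u)\Rc(u-v)\ .
\label{re}
\end{equation}
It holds on $V\otimes V\otimes W$, with $\Rc$ acting on the first two
factors and $K$ on the last two.

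By a \emph{solution} we mean a rational, generically invertible $K(u)$
that conserves the number of holes.  Thus $W=\bigoplus_{n\ge0}W_n$ is
divided into levels, and $W_0\ne0$ consists of the filled states.
Invariant subspaces are understood to respect the levels.  We identify
solutions that differ by a scalar function, a spin rotation or a change
of basis in $W$.  An \emph{Anderson impurity} is an irreducible solution
with $W_0=\mathbb C\Omega$.  A solution is \emph{Hermitian} if
$K(\bar u)^\dagger=K(u)$ for a positive scalar product in which the levels
are orthogonal.

If $K(0)=1$, Sklyanin's transfer matrix \cite{skly} yields the integrable
$t$--$J$ Hamiltonian
\begin{equation}
 {\cal H}=\sum_{j=1}^{L-1}(1+P_{j,j+1})+\tfrac12{\cal H}_b\ ,\qquad
 {\cal H}_b=\partial_uK(0)\ ,
\label{ham}
\end{equation}
which is Hermitian if $K$ is.  Conversely, let ${\cal H}_b$ be Hermitian,
and suppose that no operator on $W$ other than a scalar commutes with it.
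Differentiating (\ref{re}) at $v=0$ gives the linear equation
$[\Rc K\Rc,{\cal H}_b]=2[P,K]$, which is also solved by
$K(\bar u)^\dagger$.  The lowest Taylor coefficient $X$ of any solution of
this equation obeys $[X,{\cal H}_b]=2[P,X]$.  The left side acts trivially
on the first factor $V$, which forces $X$ to act on $W$ only.  Then
$[X,{\cal H}_b]=0$, and $X$ is a scalar.  Hence
$K(\bar u)^\dagger=g(u)K(u)$ with a scalar $g$, $g(0)=1$, and $(1+g)K$ is
Hermitian.  Under this assumption the two notions of Hermiticity therefore
agree.

\paragraph{Exchange relations.}
Write $K=\sum|i\rangle\langle j|\otimes K_{ij}$ and $a=u-v$, $b=u+v$, and
let a prime on an operator denote the argument $v$.  In components
(\ref{re}) is
\begin{multline}
 s_{im}s_{jm}K_{ij}K'_{ml}-s_{il}s_{jl}K'_{ml}K_{ij}
 =-\frac{s_{ij}}a\left(K_{mj}K'_{il}-K'_{mj}K_{il}\right)\\
 -\frac1b\Big(s_{im}\delta_{mj}(KK')_{il}-s_{jl}\delta_{il}(K'K)_{mj}\Big)
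 -\frac{\delta_{ij}}{ab}[K,K']_{ml}\ .
\label{comp}
\end{multline}
For spin indices $\sigma,\tau$ we put $A_{\sigma\tau}=K_{\sigma\tau}$,
$B_\sigma=K_{\sigma0}$, $C_\sigma=K_{0\sigma}$ and $D=K_{00}$.  The
$B_\sigma$ create holes in the impurity, and the $C_\sigma$ annihilate
$W_0$.

Expand $K$ at $u=\infty$ and assign the order $n$ to the $n$-th
coefficient.  By (\ref{comp}) the entries of two coefficients commute or
anticommute up to products of lower total order.  By induction, every word
in these entries can be brought into any prescribed ordering
(cf.~\cite{mora,lu}).  For $W_0=\mathbb C\Omega$ let $\varphi(w)$ be the
$\Omega$-component of $w\Omega$.  Moving the $B$'s to the left and the
$C$'s to the right shows:
\begin{quote}
(U) \emph{$\varphi(w)$ is a universal polynomial in the coefficients of
$A$ and $D$ on $\Omega$.}
\end{quote}
An irreducible $W$ is the algebra of words modulo those $w$ with
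$\varphi(w'w)=0$ for all $w'$.  So an Anderson impurity is determined by
the action of $A$ and $D$ on $\Omega$.

\paragraph{Reflection phases.}
We now restrict all operators to $W_0$, whose dimension is arbitrary for
the moment.  Put $x=u+1$, $y=v+1$, $T=A_{\up\up}+A_{\dn\dn}$ and
\begin{equation}
 Z_{\sigma\tau}(x)=A_{\tau\sigma}(u)-\delta_{\sigma\tau}\frac{T(u)}{2x}\ ,
 \qquad d(x)=D(u)-\frac{T(u)}{2x}\ .
\label{Zd}
\end{equation}
Assume that $d$ acts as a scalar.  We claim that
\begin{equation}
 C_\sigma(u)B_\tau(v)=\left[\frac{Z(x)Z(y)-d(x)d(y)}{x+y}
   -\frac{Z(x)d(y)-Z(y)d(x)}{x-y}\right]_{\sigma\tau} .
\label{gram}
\end{equation}
To prove this let $N_{\tau\sigma}=C_\sigma B'_\tau$, and write
$\langle N\rangle=N+b^{-1}\tr N$ for any $2\times2$ matrix.  The components
$(i,j,m,l)=(0,\sigma,\tau,0)$ of (\ref{comp}) read
\begin{equation}
 \langle N\rangle=-\frac{AD'-A'D}{a}-\frac{DD'-A'A}{b}\ .
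\label{N}
\end{equation}
Let $Y_{\tau\sigma}=\sum_\rho A_{\rho\sigma}A'_{\tau\rho}$.  Summing the
components $(\rho,\rho,\sigma,\tau)$ and $(\rho,\sigma,\tau,\rho)$ over
$\rho=\up,\dn$ gives
\begin{equation}
 [T,A']=-\frac{2x}{ab}[A,A']\ ,\qquad
 \langle Y\rangle=\frac{b+2}{b}A'A-\frac{AT'-A'T}{a}+\frac{[T,A']}{2x}\ .
\label{TY}
\end{equation}
With $t$ denoting transposition of the spin indices we have
$(ZZ')^t=Y-AT'/2y-TA'/2x+TT'/4xy$, and therefore
\[
 \frac{\langle(ZZ')^t\rangle}{b+2}
 =\frac{A'A}{b}-\frac{AT'}{2ya}+\frac{A'T}{2xa}-\frac{TT'}{4xyb}\ .
\]
After substituting $D=d+T/2x$, this is the part of the right side of
(\ref{N}) that does not contain $d$ or $d'$.  The remaining terms equal
$-\langle(Z^td'-Z'^td)/a+dd'/(b+2)\rangle$.  The map
$\langle\,\cdot\,\rangle$ is invertible and $b+2=x+y$, so (\ref{gram})
follows.

For $d\ne0$ define the reflection matrix of a hole,
$\mathbf S(x)=Z(-x)/d(-x)$, which acts on $\mathbb C^2\otimes W_0$.
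\begin{quote}
(P) \emph{If the solution is Hermitian, every pole $\kappa$ of $\mathbf S$
in $\mathrm{Re}\,x>0$ is real and simple, and
$\lim_{x\to\kappa}(\kappa-x)\mathbf S(x)$ is positive semidefinite.}
\end{quote}
Indeed, the matrix $C_\sigma(\bar u)B_\tau(u)=B_\sigma(u)^\dagger B_\tau(u)$
is positive semidefinite.  For $\mathrm{Re}\,x>0$, Eq.~(\ref{gram}) at the
arguments $-\bar x,-x$ then gives
\[
 \mathbf S^\dagger\mathbf S\le1+(x+\bar x)\,
 \frac{\mathbf S-\mathbf S^\dagger}{x-\bar x}\ .
\]
At a non-real pole the left side would grow faster than the right.  On the
real axis the inequality becomes
$\mathbf S^2\le1+2x\,\partial_x\mathbf S$.  If
$\mathbf S\sim\Gamma(\kappa-x)^{-q}$ with $\Gamma=\Gamma^\dagger\neq0$, it
implies $2q\le q+1$.  Thus $q=1$ and $\Gamma^2\le2\kappa\Gamma$, which
proves (P).

Consider now a Hermitian Anderson impurity.  By (\ref{TY}) the matrices
$A(u)$ commute, so a spin rotation makes them diagonal.  The component
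$(\up,\dn,\dn,\up)$ of (\ref{comp}) then gives
$A_{\up\up}/A_{\dn\dn}=(\xi+u)/(\xi-u)$ with
$\xi\in\mathbb R\cup\{\infty\}$.  It follows that $Z$ is invertible.  The
left side of (\ref{gram}) has no pole along $x+y=0$, so
$Z(x)Z(-x)=d(x)d(-x)$.  Hence $\mathbf S=\mathrm{diag}(S_\up,S_\dn)$ with
real rational \emph{phases}
\begin{equation}
 S_\sigma(x)S_\sigma(-x)=1\ ,\qquad
 S_\up(x)=\frac{\xi-x}{\xi+x}\,S_\dn(x)\ .
\label{phases}
\end{equation}
The phases fix $A$ and $D$ up to a common factor, so by (U) they determine
the impurity.

\paragraph{Several orbitals.}
The vertex of Refs.~\cite{bef,bf} acts on an orbital with states
$2,\up,\dn,0$.  It is $u+{\cal E}$, where
\[
 {\cal E}=\frac\alpha2+1-\begin{pmatrix}
 1-n_\up&-\mathbf X^{\dn\up}&Q_\up\\
 -\mathbf X^{\up\dn}&1-n_\dn&Q_\dn\\
 Q_\up^t&Q_\dn^t&\alpha+2-n_\up-n_\dn\end{pmatrix},
\]
$\mathbf X^{ij}=|i\rangle\langle j|$,
$Q_\sigma=\sqrt{\alpha+1}\,\mathbf X^{0\sigma}
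-2\sigma\sqrt\alpha\,\mathbf X^{-\sigma,2}$ and $\sigma=\pm\frac12$.  It
satisfies the intertwining relation and ${\cal E}^2=(\alpha/2+1)^2$, and
${\cal E}$ is Hermitian for $\alpha\ge0$.  At $\alpha=-1$ the state $0$
decouples.  At $\alpha=0$ the state $2$ decouples, and ${\cal E}=P$ on the
other three after a change of sign of $|0\rangle$.

Given complex numbers $r,r'$, put $\alpha=r+r'$ and $c=(r-r')/2$.  Dressing
\cite{skly} produces the new solution
\begin{equation}
 \hat K(u)=(u+c+{\cal E})\,K(u)\,(u-c+{\cal E})
\label{dress}
\end{equation}
on the graded tensor product.  It preserves Hermiticity if $r'=\bar r$ and
$\mathrm{Re}\,r>0$.  On the filled level $\hat A=(x+r)(x+r')A$ and
$\hat D=(x-r)(x-r')D+\alpha T$.  So $Z$ is multiplied by $(x+r)(x+r')$,
and $d$ by $(x-r)(x-r')$.

We dress $k$ times, starting from one of the $c$-number solutions
\[
 (0)\ \ 1\ ,\qquad
 (p)\ \ \mathrm{diag}(r_0+x,\,r_0+x,\,r_0+2-x)\ ,\qquad
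 (h)\ \ \mathrm{diag}(\xi+u,\,\xi-u,\,\xi-u)\ .
\]
This gives a solution $M$ of dimension $4^k$ which is polynomial in $u$.
Let $F(x)=\prod_j(x+r_j)$, the product running over all $2k$ dressing
parameters and, in case $(p)$, also over $r_0$.  In cases $(0)$ and $(p)$
we find $Z=(u/x)F(x)$ and $d=(u/x)F(-x)$.  In case $(h)$
\[
 Z=\frac ux\,F(x)\,\mathrm{diag}(\xi+x,\xi-x)\ ,\qquad
 d=\frac ux\,(\xi-x)F(-x)\ .
\]
In all cases $S_\dn=F(-x)/F(x)$.  The product $K(u)K(-u)$ is a scalar, and
$K(0)=F(1)$, multiplied by $\xi$ in case $(h)$.  Unless this number
vanishes we can normalize $K(0)=1$ and obtain a Hamiltonian (\ref{ham}).

Every phase can be written as $F(-x)/F(x)$ with a unique monic $F$ that is
\emph{reduced}, i.e.\ has $r_i+r_j\ne0$ for $i\ne j$.  For finite $\xi$
exactly one of the two phases has an $F$ of even degree.  Up to an
exchange of the spins, each Hermitian Anderson impurity is therefore the
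composition factor containing $\Omega$ of some $M$ with real reduced $F$.

Finally, write a polynomial as $f(x)=f_e(x^2)+xf_o(x^2)$.  Then
(\ref{gram}) becomes
\begin{equation}
 \varphi\big(C_\sigma(u)B_\tau(v)\big)=4uv\,\delta_{\sigma\tau}\,
 \frac{f_e(x^2)f_o(y^2)-f_o(x^2)f_e(y^2)}{x^2-y^2}
\label{bez}
\end{equation}
with $f=F$ in cases $(0)$ and $(p)$.  In case $(h)$ we have $f=(x+\xi)F$
for $\sigma=\up$, while for $\sigma=\dn$ we have $f=F$ and an extra factor
$(\xi-x)(\xi-y)$.  The coefficients of the fraction form a $k\times k$
Bezout matrix of rank $k-\deg\gcd(f_e,f_o)$.  By Orlando's formula
\cite{gant} its determinant is, up to a sign, the product of the sums of
all pairs of zeros of $f$.  For reduced $F$ the composition factor $W$
containing $\Omega$ thus has
\begin{equation}
 \dim W_1\in\{2k-1,\,2k\}\ .
\label{dim1}
\end{equation}

\section{Projecting method}

The projecting method \cite{frsl} applies when $M$ has a proper invariant
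subspace.  To find out when this happens let $k\ge1$, and let
$\beta_{\sigma j}$, $0\le j<k$, be the coefficient of $x^{2j}$ in the
polynomial $B_\sigma(u)/u$.  For $\sigma=\dn$ in case $(h)$ take the
coefficient of $x^{2j+1}$ instead.  Define $\beta^*_{\sigma j}$ in the same
way from $C_\sigma$.  For a subset $I$ of the $2k$ labels let $\beta_I$ be
the ordered product of the $\beta$'s, and $\beta_I^*$ the product of the
$\beta^*$'s in reverse order.  We show that the $4^k\times4^k$ matrix
$G_{IJ}=\varphi(\beta_I^*\beta_J)$ has the determinant
\begin{equation}
 \det G=\mathrm{const}\cdot\Big[\prod_{i<j}(r_i+r_j)^3\,(r_i+r_j+1)\;
 \prod_j(r_j+\xi)^2\Big]^{4^{k-1}} .
\label{det}
\end{equation}
The constant is non-zero, and the last product is present in case $(h)$
only.

By (U) the entries of $G$ are polynomials in $\xi$ and the $r_j$, and they
are symmetric in the $r_j$.  Also by (U), the rank of $G$ is at most the
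dimension of any solution with the same $A$ and $D$ on its filled state.
Using the symmetry we place $r_i$ and $r_j$ in the same vertex.  If
$r_i+r_j=0$, this vertex can be restricted to one state, so $G$ has corank
at least $3\cdot4^{k-1}$.  If $r_i+r_j=-1$, it can be restricted to three
states, and the corank is at least $4^{k-1}$.

If $r_j+\xi=0$, we place $r_j$ in the innermost vertex and consider the
solution with only this orbital.  By (\ref{bez}), $B_\up\Omega$ vanishes in
its composition factor containing $\Omega$.  Ordering the $B_\up$ to the
right of the $B_\dn$, we see that this factor is spanned by products of
$B_\dn$ acting on $\Omega$.  Conservation of $S^z$ limits its dimension to
two.  After the other $k-1$ dressings the corank is at least
$2\cdot4^{k-1}$.  The determinant of a polynomial matrix vanishes on a
hyperplane at least to the order of the corank.  Hence $\det G$ is
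divisible by the product in (\ref{det}).

It remains to compare degrees.  Multiply $x$, $\xi$ and generic $r_j$ by
$\Lambda\to\infty$.  The operators $Q_\sigma/\sqrt\alpha$ tend to canonical
fermions.  Each vertex, divided by $\Lambda$, is then a diagonal $c$-number
matrix, plus $\Lambda^{-1/2}$ times odd entries linear in these fermions,
plus $O(\Lambda^{-1})$.  Let $n_0$ be the degree of $K$ in $u$.  The
coefficient of $x^m$ in $B_\sigma/u$ or $C_\sigma/u$, divided by
$\Lambda^{n_0-m-3/2}$, tends to a linear combination of the fermions.  By
Wick's theorem the rescaled $G$ tends to the direct sum of all exterior
powers of its one-hole block $G^{(1)}$, whose entries (\ref{bez}) are
homogeneous of exactly the corresponding degrees.  The part of highest
degree in $\det G$ is therefore $(\det G^{(1)})^{4^k/2}$.  By Orlando's
formula this is a non-zero multiple of
$\prod(r_i+r_j)^{4^k}\prod(r_j+\xi)^{4^k/2}$.  It has the same degree as
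the product in (\ref{det}), which completes the proof.

If $\det G\ne0$, the composition factor containing $\Omega$ has dimension
$4^k$.  On the zeros of $\det G$ we have just seen that it is smaller.
Thus \emph{the projecting method applies to $M$ if and only if
$r_i+r_j\in\{0,-1\}$ for some $i\neq j$ or, in case $(h)$, $r_j+\xi=0$ for
some $j$.}  For $k=1$ the parameters of \cite{bf} are
\begin{equation}
 r_{1,2}=\frac\alpha2\pm\ii t\ ,\qquad r_0=\frac1p-1\ ,\qquad
 \xi=-\frac1h\ ,
\label{dict}
\end{equation}
and we recover the three special values of $t$ found there.

We need one more consequence.
\begin{quote}
(S) \emph{The composition factors of $M$, and the levels at which they
occur, are unchanged by permutations of the $r_j$.}
\end{quote}
The square roots in ${\cal E}$ can be removed by rescaling the basis, so
the trace of a word on a given level is a polynomial in the $r_j$.  By (U)
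it is symmetric wherever $M$ is irreducible, and hence everywhere.  These
traces determine the composition factors with their levels.

\section{Hermitian impurities}

Exchanging the spins changes the sign of $\xi$.  We use this to arrange
$\xi=-\gamma$ with $\gamma\in[0,\infty]$, so that
\begin{equation}
 S_\dn=S\ ,\qquad S_\up(x)=\frac{\gamma+x}{\gamma-x}\,S(x)\ .
\label{Sg}
\end{equation}
For $\gamma=0$ we use it to arrange $S(0)=1$.  Our main result is the
following.

\medskip\noindent
{\bf Theorem.} \emph{Let $S$ be a real rational function with
$S(x)S(-x)=1$, and let $\gamma\in[0,\infty]$.  A Hermitian Anderson
impurity with the phases (\ref{Sg}) exists if and only if the poles
$\kappa$ of $S$ in $\mathrm{Re}\,x>0$ satisfy the following conditions.}
\begin{itemize}
\item[(H1)] \emph{They are real, simple and smaller than $\gamma$, and
$\lim_{x\to\kappa}(\kappa-x)S(x)>0$.  Moreover $S(\gamma)\ge0$ if
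$0<\gamma<\infty$.}
\item[(H2)] \emph{Any two poles $\kappa>\kappa'$ obey $\kappa+\kappa'\le1$
or $\kappa-\kappa'>1$.}
\item[(H3)] \emph{$S(\kappa-1)\ge0$ for every pole $\kappa>1$.}
\end{itemize}
\emph{The impurity is unique, and every Hermitian Anderson impurity arises
in this way.}
\medskip

The last sentence was proved in Section 2.  For $\gamma=\infty$ condition
(H1) says essentially that $F$ is a generalized Hurwitz polynomial in the
sense of Tyaglov \cite{tyag}.  Conditions (H2) and (H3) come from the
interaction between holes.

\paragraph{The conditions are necessary.}
Let $W$ be a Hermitian Anderson impurity, and apply (P) to both phases.  A
pole of $S$ at $\gamma$ would be a double pole of $S_\up$, and a pole
beyond $\gamma$ would have residues of opposite signs in $S_\up$ and
$S_\dn$.  At $x=\gamma$ we obtain $2\gamma S(\gamma)\ge0$.  This proves
(H1).

Next we bind a hole at a pole $\kappa$ of $S$.  Realize $W$ in a solution
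$M$ with reduced $F$, where now $|\xi|=\gamma$.  Both phases have a pole at
$\kappa$, so one of the $r_j$ equals $-\kappa$.  Let $\tilde M$ be obtained
by replacing it with $+\kappa$.  Its phases are
\[
 \tilde S_\sigma(x)=\Big(\frac{\kappa-x}{\kappa+x}\Big)^2S_\sigma(x)\ .
\]
Dress $M$ with $(r,r')=(\kappa,\kappa)$, and $\tilde M$ with
$(r,r')=(-\kappa,\kappa)$.  By (S) the two results have the same
composition factors.  In the second one $\alpha=0$, so it contains the
direct summand $\Rc(u-\kappa)\tilde K(u)\Rc(u+\kappa)$ on
$V\otimes\tilde M$.  The filled states of this summand form the doublet
$U=\mathbb C^2\otimes\Omega$, which lies at level one.  On $U$ we have
\[
 \hat A=\Rc(u-\kappa)\tilde A\,\Rc(u+\kappa)\ ,\quad
 \hat D=\tilde A+(u^2-\kappa^2)\tilde D\ ,\quad
 \hat T=2x\tilde A+(u^2-\kappa^2)\tilde T\ ,
\]
where $\tilde A$ acts on $U$.  The off-diagonal entries of $\hat A$ flip
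the spin in $U$, with amplitudes proportional to $1\pm\kappa/\xi$.  These
do not vanish, since $\kappa<\gamma$.  So $U$ is the filled level of a
composition factor $W^\kappa$.

This factor is Hermitian.  Indeed, by (\ref{dim1}) the composition factors
of $M$ other than $W$ contain no state of level zero, and together at most
one state of level one.  This remains true after dressing, so $W^\kappa$
must occur in the dressed $W$.  That solution is Hermitian because
$r'=\bar r=\kappa>0$, and it is therefore the orthogonal sum of its
composition factors.

Transposing one factor turns $P$ into $\Theta=|\Phi\rangle\langle\Phi|$,
where $\Phi=|\up\up\rangle+|\dn\dn\rangle$.  Using
$\Theta\tilde Z\Theta=\Theta\tr\tilde Z$ and
$\tr\tilde Z=u\tilde T/x$, we find from (\ref{Zd}) that
$\hat d=(u^2-\kappa^2)\tilde d$ and
$\hat Z=(u+\kappa+\Theta)\tilde Z(u-\kappa+\Theta)$.  The reflection matrix
of $W^\kappa$ is thus
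\begin{equation}
 \mathbf S^\kappa(x)=\Big(1-\frac{\Theta}{x+1-\kappa}\Big)
 \big(\mathrm{diag}(\tilde S_\up,\tilde S_\dn)\otimes1\big)
 \Big(1-\frac{\Theta}{x+1+\kappa}\Big)\ .
\label{boot}
\end{equation}
It preserves the span of $|\up\up\rangle$ and $|\dn\dn\rangle$, where its
determinant is
\[
 \tilde S_\up(x)\tilde S_\dn(x)\,
 \frac{(x-1)^2-\kappa^2}{(x+1)^2-\kappa^2}\ .
\]
By (P) this $2\times2$ block has only simple poles in $\mathrm{Re}\,x>0$,
and their coefficients $\Gamma$ have non-negative eigenvalues.

At another pole $\kappa'<\kappa$ of $S$, both $\tilde S_\sigma$ have a
simple pole with positive coefficient.  Hence
\[
 \frac{(\kappa'-1)^2-\kappa^2}{(\kappa'+1)^2-\kappa^2}
 =\frac{(\kappa-\kappa'+1)(\kappa+\kappa'-1)}
       {(\kappa+\kappa'+1)(\kappa-\kappa'-1)}
\]
must be finite and non-negative, which is (H2).  If $\kappa>1$, then $S$ is
regular at $\kappa-1$ by (H2).  Since $\Theta^2=2\Theta$, Eq.~(\ref{boot})
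gives
\[
 \lim_{x\to\kappa-1}(\kappa-1-x)\tr\mathbf S^\kappa(x)
 =\Big(1-\frac1\kappa\Big)
 \big[\tilde S_\up(\kappa-1)+\tilde S_\dn(\kappa-1)\big]\ge0\ .
\]
Both terms are positive multiples of $S(\kappa-1)$, because
$\kappa-1<\gamma$.  This proves (H3).

\paragraph{The conditions are sufficient for generic data.}
Write $S=F(-x)/F(x)$ with $F$ reduced.  By (H1) all non-real $r_j$ have
positive real part, and the negative $r_j$ are the numbers $-\kappa$.  Let
$\nu(x)$ be the number of real $r_j$ with $|r_j|<x$.  Away from its zeros
and poles, $S(x)$ has the sign $(-1)^{\nu(x)}$ for $x>0$.

Call data obeying (H1)--(H3) \emph{generic} if $F$ has even degree, no
$r_j$ vanishes, $0<\gamma<\infty$, and the determinant (\ref{det}) of case
$(h)$ is non-zero.  For such data the sign conditions say that $\nu$ is
even at $\gamma$, at each pole $\kappa$, and at $\kappa-1$ if $\kappa>1$.

The relations (\ref{comp}) are invariant under the antilinear
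anti-involution $*$ that exchanges the coefficients of $K_{ij}$ and
$K_{ji}$.  For real $F$ and $\xi$ it follows from (U) that
$\varphi(w^*)=\overline{\varphi(w)}$.  If $\det G\ne0$, then
$\langle w\Omega,w'\Omega\rangle=\varphi(w^*w')$ is a Hermitian form on $M$
for which $K(\bar u)^\dagger=K(u)$.  Its matrix in the basis
$\beta_I\Omega$ is $G$, so we have to show that $G$ is positive.  The
signature of $G$ is constant along any path of real polynomials $F$ on
which $\det G\neq0$.

We construct such a path.  A non-real $r_j$ with positive real part never
meets a zero of (\ref{det}).  A positive $r_j$ does so only at the points
$\kappa$, $\kappa-1$ and $\gamma$.  If an interval free of these points
contains an even number of positive $r_j$, we can therefore bring them
together and move them off the real axis in conjugate pairs.

Let $\kappa_1$ be the smallest pole.  By (H2) every other pole satisfies
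\begin{equation}
 \kappa+\kappa_1<1\qquad\mbox{or}\qquad\kappa-1>\kappa_1\ .
\label{alt}
\end{equation}
The only forbidden point in $(0,\kappa_1)$ is thus $\kappa_1-1$, and only
if $\kappa_1>1$.  By the conditions on $\nu$, each of the resulting one or
two intervals contains an even number of $r_j$.  We move all of them off
the real axis.  Next we raise the parameter $-\kappa_1$ through zero to a
small positive value.  Its sum with any remaining positive $r_j$ stays
positive.  By (\ref{alt}) its sum with any other $-\kappa$ stays either in
$(-1,0)$ or below $-1$.  So $\det G$ does not vanish on the way.  At the
remaining points $\kappa$, $\kappa-1$ and $\gamma$ the function $\nu$ has
changed by even numbers.  We have reached generic data with one pole less.

We repeat this until no pole is left.  Since $\nu(\gamma)$ and $\deg F$ are
even, there is then an even number of real $r_j$ on each side of $\gamma$,
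and we move these off the axis too.  Now all $r_j$ form conjugate pairs
with positive real part.  Every dressing (\ref{dress}) preserves
Hermiticity, so $G$ is positive here.  Hence it was positive at the start.

\paragraph{The conditions are sufficient in general.}
Any data obeying (H1)--(H3) can be approximated by generic ones, as
follows.
\begin{enumerate}
\item If $\deg F$ is odd, add a large positive parameter $R$.  This
multiplies $S$ by $(R-x)/(R+x)$, which tends to $1$.
\item If $\gamma=\infty$, take $\gamma$ larger than all $|r_j|$.  If
$\gamma=0$, there are no poles and $S(0)=1$, and we take a small
$\gamma>0$.  In both cases $\nu(\gamma)$ is even.
\item Replace a vanishing $r_j$ by a small positive one.
\item If $\kappa+\kappa'=1$ for two poles, decrease one of them slightly.
\item If some $r_j$ lie at $\gamma$ or at a point $\kappa-1>0$, shift them
slightly to the left or right, such that $\nu$ is even at this point.
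\end{enumerate}
We obtain a sequence of Hermitian solutions $K_n$, which we may regard as
acting on one Hilbert space with fixed levels.  They are polynomials in $u$
of fixed degree.  After dividing them by $R$ and $\gamma$, if these tend to
infinity, $A_n$ and $D_n$ converge on $\Omega$ and the limit of $A_n$ is
invertible.  For imaginary $u$
\[
 K_n(u)^\dagger K_n(u)=K_n(-u)K_n(u)=|A_{n,\up\up}(u)|^2\ ,
\]
where the right side is evaluated on $\Omega$.  So the coefficients of
$K_n$ are bounded, and a subsequence converges to a Hermitian solution.  It
is an orthogonal sum of irreducible solutions, and the one containing
$\Omega$ has the prescribed phases.  This completes the proof of the
theorem.

The same argument applies when $M$ is a limit of irreducible Hermitian
solutions from its own family.  The limiting Hermitian solution has the
same traces as $M$, so \emph{all} composition factors of $M$ are Hermitian.
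This includes factors with a degenerate filled level.  An example is the
Kondo spin $\frac12$, which appears in case $(p)$ at the parameters
$(-\kappa,\kappa-1,\kappa)$ with $\kappa>1$.

\paragraph{Models and Bethe equations.}
Suppose that a Hermitian Anderson impurity has the level dimensions
$\binom{2k}{n}$ of $k$ electronic orbitals.  By (\ref{dim1}) its
realization $M$ has $k$ vertices, and it coincides with $M$.  The Hermitian
$k$-orbital impurities are therefore exactly the solutions $M$ with real
$F$ and $\xi$ and $\det G\ne0$ whose phases obey (H1)--(H3).

For $k=1$ the matrix $G$ is diagonal, and its entries follow from
(\ref{bez}) and (\ref{det}).  In the variables (\ref{dict}) put
\[
 t_0^2=\Big(1+\frac{p\alpha}2\Big)^2+p^2t^2,\quad
 t_2^2=\Big(1-p+\frac{p\alpha}2\Big)^2+p^2t^2,\quad
 t_c^2=\Big(1-\frac{h\alpha}2\Big)^2+h^2t^2 .
\]
For real $\alpha,p,h$ and $t^2$, positivity of $G$ means
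\[
 \alpha\,t_2^2>0\ ,\ \ (\alpha+1)\,t_0^2>0\quad\mbox{in case }(p)\ ,
 \qquad
 \alpha>0\ ,\ \ t_c^2>0\quad\mbox{in case }(h)\ .
\]
Case $(0)$ is $p=0$.  Hence the two families of \cite{bf}, continued to
negative $t^2$ within these bounds, contain every Hermitian Hamiltonian
(\ref{ham}) of an Anderson impurity with one orbital.

For two orbitals, $F=(x-2)(x+3)(x-5)(x+6)$ with $\gamma=\infty$ satisfies
all conditions.  This $16$-state impurity is Hermitian, although both
shifts $t$ are imaginary for every pairing of the $r_j$.  If the factor
$x+3$ is replaced by $x+\frac92$, then (H1) and (H2) still hold, but (H3)
fails at $\kappa=5$.

The nested Bethe Ansatz uses only the RE and the action of $K$ on the
reference state \cite{bera}.  The Bethe equations of \cite{bf} therefore
carry over to all these models.  With
$e_n(\lambda)=(\lambda+\ii n/2)/(\lambda-\ii n/2)$ they read
\begin{align*}
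 &-e_{2\xi-1}(\lambda_m)\,e_1^{2L}(\lambda_m)
 =\prod_{j\ne m}e_2(\lambda_m-\lambda_j)e_2(\lambda_m+\lambda_j)
  \prod_\ell e_{-1}(\lambda_m-\vartheta_\ell)e_{-1}(\lambda_m+\vartheta_\ell)\ ,\\
 &\prod_je_{-1}(\vartheta_\ell-\lambda_j)e_{-1}(\vartheta_\ell+\lambda_j)
 =S_\dn(\ii\vartheta_\ell)\ .
\end{align*}
The theorem lists exactly those phase shifts on the right of the second
equation that come from a Hermitian Anderson impurity.

\section{Summary}

We have classified the Hermitian solutions of the $t$--$J$ reflection
equation that are irreducible and have a non-degenerate filled state.  They
correspond to the pairs $(S,\gamma)$ obeying (H1)--(H3).  The list contains
the one-orbital models of Bed\"urftig and Frahm and shows that, after
continuation to imaginary shifts, these are complete.  It also gives the
exact parameter domain for any number of orbitals.  The determinant
(\ref{det}) locates all projections of the multi-orbital models, and at the
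edge of the Hermitian domain every projected model is again Hermitian.

Impurities with a degenerate filled level, such as general Kondo spins, are
not classified here.  For these we have only the necessary condition (P)
and the examples obtained by projection.  We have also not addressed the
completeness of the Bethe states.

\end{document}
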